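# An optimal classifier for hydrogen-bond processes in liquid water and an exact interchange-to-breakage ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hydrogen (H-) bond in water can break, or it can undergo interchange, in which donor and acceptor swap roles. Huang, Huang and Li separated these processes with a neural network acting on 8 ps windows and reported a ratio near 1:4 at all temperatures from 280 to 360 K. We replace the network by a rule that needs no training. The rule recovers every process once each state lasts a resolution time fixed by the flicker of the signal, and we prove that no classifier has a better resolution. When shorter states occur, it gives a sharp bracket for the ratio. For bonds with first-order kinetics, we derive a formula for the ratio that remains exact despite flicker and re-formation. In the same setting, even error-free window counting is biased by a factor that depends on the bond lifetime. A constant window ratio therefore does not establish a constant physical ratio. All results are analytical.

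## I. INTRODUCTION

Water flows and reorients by rearranging its H-bond network. Correlation functions [1,2], the angular jump mechanism [3] and Markov state models [4] have each clarified part of this motion. One elementary step, well known in small clusters, is the interchange of donor and acceptor within a bonded pair [5].

Huang, Huang and Li [6] asked how frequent interchange is in the bulk liquid. They introduced a directed H-bond population and trained a recurrent autoencoder on 6786 sequences, each containing one process. They then counted the sliding windows recognized as interchange or breakage. To our knowledge, their ratio of about 1:4 is still the only such determination. It comes with no bound on classification error, and windows containing several processes are discarded.

The main difficulty is flicker: vibrations carry a pair across the geometric cutoff without any lasting rearrangement. The usual remedies are a tolerance time [7], which can strongly affect the result [8], and stable states or commitment probabilities [8–10], which need more than the directed population. In ion-channel kinetics, missed events can be corrected exactly for a Markov model with a fixed dead time [11].

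We use several ideas from other fields. These are majority filtering [12], restarting a detector after an alarm [13], bounding the errors in every sliding window [14], and bounding the number of changes from below by disjoint significant intervals [15]. We also use the principle that observation noise affects the amplitudes of correlation functions and leaves their decay rates intact [16]. Our contributions are a bound on the runs lost by the classifier, the proof of its optimality, an exact formula for the ratio, and the bias of window counting.

Section II presents the results. We describe the signal in II A, construct the classifier in II B and show its optimality in II C. The exact ratio is given in II D, and the temperature trend of window counts is discussed in II E. Section III contains the proofs and Sec. IV the conclusions.

## II. RESULTS AND DISCUSSION

### A. Directed H-bond sequences and flicker

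For a pair of molecules $(i,j)$, let $x_t$ be the directed population of Ref. [6] in frame $t$:

$$
x_t=\begin{cases}+1 & i\text{ donates an H-bond to }j,\\ 0 & \text{no H-bond},\\ -1 & j\text{ donates an H-bond to }i.\end{cases}\tag{1}
$$

We call $x$ the *record*. The *history* $s$ is the flicker-free sequence, with the same three labels, that we wish to recover. It may be defined by hand labelling, by stable states or in any other way. A frame is *wrong* if $x_t\ne s_t$. For example, the brief loss of the bond during an interchange consists of wrong frames.

A *run* is a maximal interval on which $s$ is constant. The labels of the successive runs form the *word* of $s$. Two adjacent letters describe an interchange $(\pm1,\mp1)$, a breakage $(\pm1,0)$ or a formation $(0,\pm1)$. We write $N_I$ and $N_B$ for the numbers of interchanges and breakages, and $r=N_I/N_B$.

We describe flicker by an *envelope* $\varphi$. This is a nondecreasing, nonnegative integer function such that any $j$ consecutive frames contain at most $\varphi(j)$ wrong ones. Within this limit, the wrong frames may depend on the history in any way. The *resolution* is

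$$
L=\min\{j\ge1:\ 2\varphi(j)<j\},\tag{2}
$$

which we assume to be finite. Put $f=\varphi(L)$. For $L>1$ we have $L-1\le2\varphi(L-1)\le2f\le L-1$, so $L=2f+1$. The same identity holds for $L=1$. Consequently,

$$
\text{every interval of at most }L\text{ frames has at most }f\text{ wrong frames.}\tag{3}
$$

A run is *short* if it has fewer than $L$ frames. We denote the number of short runs by $m$.

### B. A majority classifier with reset

A sliding majority vote alone is not sufficient. Take $L=5$ and the record

$$+\,+\,+\,-\,+\,+\,-\,-\,+\,-\,-\,-.$$

It satisfies Eq. (3) for a history with one interchange, after the fifth frame. The sliding vote reports three. The remedy is to never use a frame for two decisions.

**Classifier.** Start with an empty buffer and no current label. For each frame:

1. Append $x_t$ to the buffer, keeping only the latest $L$ entries.
2. If a label other than the current one occurs $f+1$ times in the buffer, raise an *alarm*. Output that label, make it current, and empty the buffer.

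At most one label can qualify, since $2(f+1)>L$. The rule has one parameter and takes constant time per frame. Let $\hat N_I$ and $\hat N_B$ be the counts in the output word.

**Theorem 1.** *Assume Eq. (3).*

*(a) The output is obtained from the word of $s$ by deleting at most $m$ letters and merging equal neighbours. No run of at least $2L-1$ frames is deleted.*

*(b) If $m=0$, the output equals the word of $s$, and each run is announced within its first $L$ frames.*

*(c) In all cases,*

$$
-2m\le\hat N_I-N_I\le m,\qquad -m\le\hat N_B-N_B\le0 .\tag{4}
$$

*Hence, if $\hat N_B>0$,*

$$
\frac{\hat N_I-m}{\hat N_B+m}\le r\le\frac{\hat N_I+2m}{\hat N_B}.\tag{5}
$$

The bounds (4) add over pairs, so Eq. (5) also holds for the whole network. Parts (a) and (b) hold for any finite set of labels. If the label records which hydrogen is donated, the rule also classifies bifurcation rearrangements. If it records the acceptor of an OH group, the rule classifies the exchanges of Ref. [3].

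There is also a relative bound. Call a run *wide* if it has at least $2L-1$ frames. Let $\alpha$ and $\beta$ be the fractions of interchanges and of breakages that lie between two wide runs. Let $\zeta N_B$ be the number of unbonded runs that are not wide. If $\beta>0$, then

$$
\alpha\,r\le\frac{\hat N_I}{\hat N_B}\le\frac{r+\zeta}{\beta}.\tag{6}
$$

A real trajectory will occasionally violate Eq. (3). Let $V$ be the largest number of disjoint intervals, each of at most $L$ frames, that contain more than $f$ wrong frames.

**Corollary.** *For every record and every history, with no assumption on either,*

$$
|\hat N_I-N_I|\le2m+10V,\qquad|\hat N_B-N_B|\le m+5V.\tag{7}
$$

### C. Optimality of the classifier

A trained network might be expected to gain by using the whole record or the whole envelope. In the worst case it cannot.

**Theorem 2.** *Let $\varphi$ be any unbounded envelope with resolution $L\ge3$. Let $A\ge m\ge1$ and $B\ge1$ be integers. There is a record with $(\hat N_I,\hat N_B)=(A,B)$ that satisfies the envelope for each of three histories, whose counts $(N_I,N_B)$ are*

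$$
(A,B),\qquad(A+2m,\,B),\qquad(A-m,\,B+m).\tag{8}
$$

*The first history has no short run. Each of the others has exactly $m$ short runs, all of $L-1$ frames.*

Every classifier receives the same input for these three histories. This has three consequences.

- No classifier is always correct on histories whose runs have at least $L-1$ frames. Ours is always correct when they have at least $L$.
- Both ends of Eq. (5) are attained on one record. No method can guarantee a narrower bracket there.
- Given at most $m$ short runs, the smallest possible worst-case errors in $N_I$ and $N_B$ are exactly $3m/2$ and $m/2$. By Eq. (4), the estimates $\hat N_I+m/2$ and $\hat N_B+m/2$ attain them.

### D. The exact proportion of interchange

Individual short runs cannot be recovered, but their effect on the ratio can be removed when the bond has first-order kinetics. We make two assumptions. All their parameters may depend on temperature.

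**(K) Kinetics.** The history is stationary and ergodic, with bond probability $p>0$. Whenever $s_t\ne0$, the future depends on the past only through $s_t$, symmetrically under $s\to-s$.

In one step a bond then reverses with probability $k_I$, breaks with probability $k_B>0$, or persists with probability $q=1-k_I-k_B>0$. The long-time ratio is $r=k_I/k_B$. The duration of an unbonded run may have any distribution, so diffusive re-formation [2] is allowed, in either direction. We write $S(j)$ for the probability that an unbonded run lasts at least $j$ frames.

**(N) Noise.** The record has the form $x_t=\Phi(s_{t-d},\dots,s_{t+d};\xi_t)$ and satisfies Eq. (3). The function $\Phi$ is odd under $s\to-s$, as exchange of the two molecules requires. The noise $\xi$ is stationary and independent of $s$, and its parts up to $t$ and after $t+d$ are independent.

Neither $\Phi$ nor the law of $\xi$ needs to be known. In particular, flicker may be stronger near an interchange.

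Let $\chi_u=1$ if every $L$ consecutive frames in $[0,u]$ contain at least $f+1$ nonzero values of $x$, and let $\chi_u=0$ otherwise. We define an even and an odd correlation function,

$$
C_+(u)=\langle|x_0x_u|\,\chi_u\rangle,\qquad C_-(u)=\langle x_0x_u\,\chi_u\rangle.\tag{9}
$$

These are direction-resolved relatives of the continuous correlation function [1] with a tolerance time [7].

**Theorem 3.** *Assume (K) and (N), and suppose that every unbonded run has at least $L$ frames. For all $u\ge4L+2d$,*

$$
C_+(u+1)=(1-k_B)\,C_+(u),\qquad C_-(u+1)=(1-k_B-2k_I)\,C_-(u).\tag{10}
$$

*At any such lag with $C_-(u)\neq0$, put $\theta_\pm=C_\pm(u+1)/C_\pm(u)$. Then*

$$
r=\frac{\theta_+-\theta_-}{2(1-\theta_+)}.\tag{11}
$$

The condition on unbonded runs fixes the meaning of breakage: shorter separations count as flicker. Bonded runs may be arbitrarily short.

Equation (11) holds at a finite lag and at finite flicker strength. Time averages converge to $C_\pm$ by ergodicity, so it gives a consistent estimate at each temperature. Equation (10) also provides a test of the assumptions, because $\theta_\pm$ must be independent of $u$.

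### E. The trend of window counts with temperature

We now examine the counting scheme of Ref. [6] in its most favourable form. Suppose that an error-free classifier sees the history itself. It accepts each window of $W$ steps that starts bonded and contains exactly one process. In Ref. [6], $W\approx200$, with 40 fs per frame.

This scheme weights processes unequally. A process between runs of $a$ and $c$ frames appears alone in

$$
\max\{0,\ \min(a,W)+\min(c,W)-W\}\tag{12}
$$

windows. It is never counted if $a+c\le W$.

**Theorem 4.** *Under (K), the probabilities of an accepted interchange window and an accepted breakage window are*

$$
P_I=p\,k_IWq^{W-1},\qquad P_B=p\,k_B\sum_{j=1}^Wq^{W-j}S(j).\tag{13}
$$

*The window ratio $R=P_I/P_B$ therefore satisfies*

$$
r=GR,\qquad G=\frac1W\sum_{j=1}^Wq^{1-j}S(j)\le\frac{q^{-W}-1}{W(q^{-1}-1)}.\tag{14}
$$

*Equality holds if no bond re-forms within $W$ frames. If $S(j)\ge q^{j-1}$ for all $j\le W$, then $G\ge1$.*

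Put $y=-W\ln q$, which is close to the window length divided by the bond lifetime. The upper bound in Eq. (14) is then approximately $(e^y-1)/y$. Rapid re-formation lowers $G$ and can make it smaller than one.

Table I compares the three methods in a case where all the theorems apply. It uses $L=11$, which permits bursts of flicker up to 0.2 ps. In this case Eq. (6) holds with $\alpha=q^{4L-4}$, $\beta=q^{2L-2}$ and $\zeta=0$.

**Table I.** Long-time estimates divided by the true ratio, for $W=200$, $L=11$ and no re-formation within $W$ frames. The entries are evaluations of the formulas at illustrative lifetimes.

| $y$ | Lifetime | Ideal windows, no flicker | Our classifier, any flicker obeying Eq. (3) | Eq. (11), under (N) |
|---|---|---|---|---|
| 1 | 8 ps | 0.58 | 0.81–1.11 | 1 |
| 2 | 4 ps | 0.31 | 0.67–1.23 | 1 |
| 4 | 2 ps | 0.075 | 0.44–1.50 | 1 |

In this example, a constant window ratio $R=1/4$ corresponds to true ratios of 0.43, 0.79 and 3.3. Since heating shortens the bond lifetime, a flat window ratio is compatible with a large change in $r$.

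Theorem 4 also bears on the maximum of the counts near 330 K. Reference [6] attributed their decline at higher temperatures to a loss of H-bonds. At fixed $p$ and $r$, however,

$$
P_I\propto(1-q)\,q^{W-1},\tag{15}
$$

which peaks at $1-q=1/W$. The interchange count thus rises and falls as the lifetime passes through the window length, even though the true rate $pk_I$ keeps increasing. No loss of bonds is needed to produce a maximum.

## III. METHODS

### A. Runs lost by the classifier

Let $t_1<\dots<t_K$ be the alarm times and $a_1,\dots,a_K$ the output labels. Put $t_0=0$, and let $a_0$ differ from every label. Let $J_k$ be the interval in the buffer at alarm $k$. These intervals are disjoint, have at most $L$ frames, and end at $t_k$.

Call alarm $k$ *honest* if $s=a_k$ somewhere in $J_k$. Call a run *clear* if it contains $L$ consecutive frames on which $x$ shows the label of the run at least $f+1$ times. Under Eq. (3), every alarm is honest, and the clear runs are exactly those that are not short.

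The definition of the classifier gives the following property.

**(P)** Suppose that $L$ consecutive frames, all later than $t_k$, show a label $c\ne a_k$ at least $f+1$ times. Then alarm $k+1$ occurs no later than the last of those frames.

**Lemma.** *If all alarms are honest, the output is obtained from the word of $s$ by deleting letters and merging equal neighbours. The number of deleted letters is at most the number of unclear runs.*

*Proof.* Let $u_k$ be the last frame of $J_k$ with $s=a_k$, and let $U_k$ be the run containing it. We call these runs *marked*. They are distinct and occur in order, because $u_k$ increases and $a_k\ne a_{k+1}$.

Keep each $U_k$. Also keep each run of label $a_k$ that lies after $U_k$ and, if $k<K$, before $U_{k+1}$. Delete all other runs. After merging, the word is $a_1\cdots a_K$.

Call alarm $k$ *late* if $s_{t_k}\ne a_k$. In that case $U_k$ ends before $t_k$.

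*Step 1: every deleted clear run contains a late alarm.* Let $U$ be such a run, with label $c$. Suppose that it contains no alarm time, and take the largest $k\ge0$ with $t_k$ before $U$. By (P), $c=a_k$, so $k\geq1$ and $U_k$ precedes $U$.

If alarm $k+1$ exists, it occurs after $U$. Since $U$ has at least $L$ frames, $J_{k+1}$ starts after the first frame of $U$. As $a_{k+1}\ne c$, the run $U_{k+1}$ follows $U$. Whether or not alarm $k+1$ exists, $U$ is therefore kept, which is a contradiction.

So $U$ contains an alarm time. That alarm is late, because otherwise it would mark $U$.

*Step 2: if alarm $k$ is late and $U_k$ is clear, then $t_{k-1}\in U_k$ and alarm $k-1$ is late.* We have $t_{k-1}<u_k$. If $t_{k-1}$ preceded $U_k$, then (P) would place $t_k$ no later than the end of $U_k$, contrary to lateness. Hence $t_{k-1}\in U_k$, and in particular $k\ge2$. Also $s_{t_{k-1}}=a_k\ne a_{k-1}$, so alarm $k-1$ is late.

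*Step 3: there are at most as many deleted clear runs as marked unclear runs.* For each deleted clear run $U$, choose a late alarm $k$ inside it. Apply Step 2 repeatedly to $k,k-1,\dots$ until the first index $j$ for which $U_j$ is unclear. Such an index exists, because Step 2 cannot apply to $k=1$. Assign $U_j$ to $U$.

Suppose that two different deleted runs, with chosen alarms $k<k'$, receive the same $U_j$. Then $j\le k$, so the descent from $k'$ applies Step 2 at index $k+1$. This gives $t_k\in U_{k+1}$. The deleted run containing $t_k$ is then marked, which is impossible. The assignment is therefore injective.

The number of deleted runs is thus at most the number of deleted unclear runs plus the number of marked unclear runs. These two sets are disjoint. ∎

### B. Proofs of Theorem 1 and its consequences

The Lemma gives the first claim of (a). For the second, suppose that a wide run $U$, starting at frame $v$, is deleted. By Step 1 it contains a late alarm $k$. Then $u_k<v$, so $t_k\le v+L-2$. The next $L$ frames lie in $U$, and (P) gives $J_{k+1}\subset U$. Since that alarm is honest, it marks $U$, a contradiction.

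For (b), nothing is deleted, so every run is marked. No alarm is late, since the descent of Step 3 would otherwise end in a short run. Thus $t_k\in U_k$ for every $k$, and (P) places $t_k$ within the first $L$ frames of $U_k$.

For (c), delete the letters one at a time. Merging equal neighbours does not change the counts, and neither does deleting a letter equal to a neighbour. Up to a global sign, the remaining interior cases are as follows.

| Deletion of the middle letter | Change in $(N_I,N_B)$ |
|---|---|
| $-\,+\,-$ | $(-2,0)$ |
| $-\,+\,0$ or $0\,+\,-$ | $(-1,0)$ |
| $0\,+\,0$ or $+\,0\,+$ | $(0,-1)$ |
| $+\,0\,-$ | $(+1,-1)$ |

Deleting an end letter changes the counts by $(-1,0)$, $(0,-1)$ or $(0,0)$. Summing over at most $m$ deletions proves Eq. (4), and Eq. (5) follows.

Every process between two wide runs survives in the output. Hence $\hat N_I\ge\alpha N_I$ and $\beta N_B\le\hat N_B\le N_B$. Only the deletion of an unbonded run can raise $N_I$, and such a run is not wide. Hence $\hat N_I\le N_I+\zeta N_B$. Dividing these inequalities gives Eq. (6).

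For the Corollary, the interval $J_k$ of a dishonest alarm contains at least $f+1$ wrong frames, so there are at most $V$ dishonest alarms. An unclear run that is not short also contains a violating interval, so there are at most $m+V$ unclear runs.

At each dishonest alarm, change $s_{t_k}$ to $a_k$. All alarms are then honest. Each change splits one run into at most three pieces and can only lengthen the other runs. The modified history therefore has at most $m+4V$ unclear runs. Each change also alters $N_I$ by at most 2 and $N_B$ by at most 1. Applying the Lemma and the table to the modified history gives Eq. (7). ∎

### C. Proof of Theorem 2

Choose $D\ge L$ with $\varphi(D)\ge2m(L-1)$. Take a history $s^0$ with $A$ interchanges, $B$ breakages and sufficiently long runs. Select $2m$ blocks of $L-1$ frames:

- $m$ blocks lie in the interior of a bonded run;
- $m$ blocks lie immediately after distinct interchanges.

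Place the blocks at least $D$ frames from one another and from every run boundary, apart from the interchange that a block of the second kind adjoins.

Form $s^+$ by reversing the sign on the blocks of the first kind. Form $s^-$ by setting the blocks of the second kind to zero. The histories $s^0$, $s^+$ and $s^-$ have the counts (8) and the stated short runs.

Let $x=s^0$ outside the blocks. Within each block, let $x$ alternate between the original and the modified label. For each of the three histories, the wrong frames are then alternate frames of the blocks.

An interval that meets only one block, in $j<L$ frames, has at most $\lceil j/2\rceil$ wrong frames. This is at most $\varphi(j)$ by Eq. (2), and $\varphi$ is nondecreasing. An interval that meets two blocks has at least $D$ frames and at most $2m(L-1)\le\varphi(D)$ wrong ones. The envelope is therefore satisfied for all three histories.

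Finally, Theorem 1(b) applied to $s^0$ gives $(\hat N_I,\hat N_B)=(A,B)$. ∎

### D. Proof of Theorem 3

Put $b=2L+d$ and $M=[L-1,\,u-L+1]$, with $u\ge2b$.

Suppose that $s_t=0$ for some $t\in M$. The unbonded run containing $t$ then has at least $L$ frames inside $[0,u]$. On $L$ consecutive such frames, $x$ is nonzero at most $f$ times, so $\chi_u=0$.

Conversely, if $s\ne0$ throughout $M$, then every $L$-frame window inside $M$ passes the test, by Eq. (3). The remaining windows lie in $[0,2L-3]$ or in $[u-2L+3,u]$. Let $\chi'$ and $\chi''$ be the indicators that these left and right windows pass. Then

$$
x_0x_u\chi_u=\Lambda\;\mathbf 1\{s\ne0\text{ on }[b,u-b]\}\;\Gamma,\tag{16}
$$

where

$$
\Lambda=x_0\chi'\,\mathbf 1\{s\ne0\text{ on }[L-1,b]\},\qquad
\Gamma=x_u\chi''\,\mathbf 1\{s\ne0\text{ on }[u-b,u-L+1]\}.
$$

The factor $\Lambda$ depends on the history only up to time $b$, and $\Gamma$ only from time $u-b$ onward. Their noise variables are more than $d$ frames apart. Given $s$, we may therefore average the two factors over $\xi$ separately. Call the averages $\bar\Lambda$ and $\bar\Gamma$.

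By (N), $\bar\Gamma$ is odd in $s$. By (K), its conditional mean given the history up to a bonded frame $u-b$ is $g\,s_{u-b}$, where $g$ does not depend on $u$.

Between the two bonded states, one step is governed by the matrix

$$
\begin{pmatrix}q&k_I\\k_I&q\end{pmatrix}.
$$

Its even eigenvalue is $q+k_I=1-k_B$, and its odd eigenvalue is $q-k_I=1-k_B-2k_I$. Averaging Eq. (16) over the middle interval gives

$$
C_-(u)=g\,\langle\bar\Lambda s_b\rangle\,(1-k_B-2k_I)^{u-2b}.
$$

For $C_+$, replace $x_0$ and $x_u$ by their absolute values. The right-hand factor is then even, so $C_+(u)=C_+(2b)(1-k_B)^{u-2b}$. This proves Eq. (10).

Since $C_+\ge|C_-|$, both ratios $\theta_\pm$ exist when $C_-(u)\ne0$. Solving for $k_I/k_B$ gives Eq. (11). ∎

### E. Proof of Theorem 4

A window has $W+1$ frames. If its only process occurs at step $i$, with $1\le i\le W$, then $i$ frames precede the process and $W+1-i$ follow it. Counting the values of $i$ with $i\le a$ and $W+1-i\le c$ gives Eq. (12).

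Under (K), an accepted window with an interchange at step $i$ has probability $p\,q^{i-1}k_Iq^{W-i}$. One with a breakage at step $i$ has probability $p\,q^{i-1}k_BS(W+1-i)$. Summing over $i$ gives Eq. (13), and division gives $r=GR$. The bounds on $G$ follow term by term from $S(j)\le1$ and $S(j)\ge q^{j-1}$, respectively. ∎

## IV. SUMMARY

We have constructed a training-free classifier of H-bond processes that handles records with any number of rearrangements. Its resolution and its bounds on the counts are optimal in the worst case, for any flicker envelope covered by Theorem 2. For bonds with first-order kinetics, two correlation functions give the interchange-to-breakage ratio exactly, whereas ideal window counting misses it by the factor $G$.

We have not analysed trajectories, so we give no new numerical ratio for water and no benchmark against the trained network of Ref. [6]. Theorem 4 concerns the ideal rule that this network approximates. It shows that window counts alone establish neither the physical value 1:4 nor its independence of temperature, but it does not show that either is false. Equations (5) and (11) provide ways to test both claims, and they apply equally to interfaces and solutions where their assumptions hold.
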